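\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Prime powers in elliptic divisibility sequences]
{Prime powers in elliptic divisibility sequences without
Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everest and King proved that the elliptic divisibility sequence of a
magnified point has only finitely many prime power terms. An
elementary proof is given, valid over every number field. It uses
neither Siegel's theorem nor transcendence theory.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

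Consider an elliptic curve $E$ with Weierstrass equation
\begin{equation}\label{weier}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.
\end{equation}
The basic facts about such curves can be found in \cite{AEC}. When the
$a_i$ are integers and $Q\in E(\mathbb Q)$ has infinite order, there
are coprime integers $A_n$ and $B_n>0$ with
\[
x(nQ)=\frac{A_n}{B_n^2}\qquad(n\ge1).
\]
The $B_n$ form the {\it elliptic divisibility sequence} of $Q$.

Such a sequence is expected to contain only finitely many prime powers.
Everest, Miller and Stephens \cite{EMS} proved this when $Q$ comes from
a rational point through an isogeny of degree greater than one. Everest
and King \cite{EK} extended the result to number fields and weakened
the hypothesis as follows. From now on the $a_i$ may be any elements of
a number field $K$.

\begin{definition}
A non-torsion point $Q\in E(K)$ is {\it magnified} if there are a
finite extension $L/K$, an elliptic curve $F$ over $L$, a point
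$R\in F(L)$ and an isogeny\footnote{The isogeny is automatically
defined over $L$. Its difference with any conjugate over $L$ kills the
non-torsion point $R$, and so is zero.} $\sigma:F\to E$ with
\[
\sigma(R)=Q\quad\text{and}\quad [L:K]<\deg\sigma .
\]
The set of non-archimedean valuations $v$ of $K$ with $|x(Q)|_v>1$ is
written $S_K(Q)$.
\end{definition}

\begin{theorem}\label{main}
If $Q\in E(K)$ is a magnified non-torsion point, then $S_K(nQ)$ has at
least two elements for all sufficiently large $n$.
\end{theorem}

When $K=\mathbb Q$, the set $S_K(nQ)$ lists the prime factors of $B_n$.

\begin{corollary}
The elliptic divisibility sequence of a magnified rational point has
only finitely many prime power terms.
\end{corollary}

The main theorem of \cite{EK}, Theorem 1.3 there, assumes in addition
that $L/K$ is Galois and concludes that $|S_K(nQ)|=1$ for only finitely
many $n$. Its proof compares local and global heights and depends on
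David's lower bound for linear forms in elliptic logarithms
\cite{David}. Reynolds \cite{Rey} removed the Galois assumption by
counting Galois orbits of pre-images. His argument is the simplest
earlier one known to us. It is short, but it rests on the
Siegel--Mahler theorem on $S$-integral points over number fields, and
so on the Thue--Siegel--Roth method or a substitute of similar depth.

The purpose of this note is to show that no such input is needed. We
keep Reynolds' passage to a multiplication map and his orbit count
\cite[\S\S2--3]{Rey}. After a rescaling of $x$, these call only for
the finiteness of the integral points in a progression $T+nP$, and
that is proved here directly from the addition law. Along a suitable
subprogression, the $2$-adic logarithm of the denominator is a power
series in $n$, and integral points give zeros of this series. Beyond
the addition law, all we need to know about elliptic curves is the
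basic theory of isogenies and the compactness of the group of points
over a local field. The deeper tools do give more in other directions:
David's bound is effective, which our argument is not, and Reynolds
treats points of $E(K)$ that need not lie in one cyclic group.

The $p$-adic strategy is Skolem's \cite{Skolem}, and the way we estimate
finite differences follows Poonen's treatment \cite{Poonen} of a
theorem of Bell. The idea that integral points in rank one are cut out
by $p$-adic analytic functions underlies the work of Kim \cite{Kim} and
the quadratic Chabauty method \cite{BBM}, \cite{BBBM}.
Proposition~\ref{integral} may be seen as an elementary form of that
idea, without $p$-adic heights or integration. Since it concerns one
progression, it needs no hypothesis on the field, the rank or the
reduction. For related $p$-adic properties of elliptic divisibility
sequences, see \cite{Sil}.

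Everest and King also applied their method to chains of magnifications,
and the present method does the same. Put $E_0=E$, $K_0=K$ and $Q_0=Q$.
We call $Q$ {\it $l$-magnified} if for $1\le i\le l$ there are an
isogeny $\sigma_i:E_i\to E_{i-1}$ over $K_{i-1}$ and a point $Q_i$ with
$\sigma_i(Q_i)=Q_{i-1}$, such that $K_i=K_{i-1}(Q_i)$ satisfies
$[K_i:K_{i-1}]<\deg\sigma_i$.

\begin{theorem}\label{length}
If $Q\in E(K)$ is an $l$-magnified non-torsion point, then $S_K(nQ)$
has more than $l$ elements for all sufficiently large $n$.
\end{theorem}

Section \ref{val} contains the whole proof of Theorem \ref{main}.
Theorem \ref{length} is deduced in Section \ref{multi}.

\section{Valuations and Denominators}\label{val}

Let $M$ be a number field, with norm map $N$ to $\mathbb Q$. Until the
proof of Theorem \ref{main}, the curve $E$ has the form
\begin{equation}\label{short}
y^2=f(x)=x^3+ax+b,
\end{equation}
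where $a$ and $b$ are algebraic integers in $M$. For the valuation $w$
attached to a prime ideal $\mathfrak p$, put
$|\alpha|_w=(N\mathfrak p)^{-\ord_{\mathfrak p}\alpha}$. Call $w$
{\it bad} if $\mathfrak p$ divides $2(4a^3+27b^2)$. For $X\ne O$ in
$E(M)$ put
\[
H_w(X)=\max\{1,|x(X)|_w\},\qquad D(X)=\prod_w H_w(X),
\]
the product being over the non-archimedean valuations. The positive
integer $D(X)$ is the norm of the denominator of $x(X)$. Call $X$
{\it integral} if $D(X)=1$.

Suppose $X$ and $Y$ have $x$-coordinates $s$ and $u$, and define
\[
G(Z)=(s-u)^2Z^2-\bigl(2(s+u)(su+a)+4b\bigr)Z+(su-a)^2-4b(s+u).
\]
For $s\ne u$, the addition law gives
\begin{equation}\label{add}
G(Z)=(s-u)^2\bigl(Z-x(X+Y)\bigr)\bigl(Z-x(X-Y)\bigr);
\end{equation}
see the proof of \cite[VIII.6.2]{AEC}. If $X=Y$ and $2X\ne O$, the
duplication formula says that $x(2X)$ is still a root of $G$. When
$|s|_w$ and $|u|_w$ both exceed $1$, the constant term of $G$ has
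absolute value $|su|_w^2$ and the other coefficients are smaller, so no
root has $|Z|_w\le1$. This recovers the familiar fact that
\[
E_w=\{O\}\cup\{X\in E(M):|x(X)|_w>1\}
\]
is a group for each non-archimedean $w$.

The next lemma is a form of the classical parallelogram law for local
heights.

\begin{lemma}\label{par}
Suppose $X,Y\in E(M)$ have $x$-coordinates $s\ne u$, and $Y\in E_w$ for
all bad $w$. Then
\[
D(X+Y)D(X-Y)=D(X)^2D(Y)^2N(s-u)^2.
\]
\end{lemma}

\begin{proof}
By the product formula, it is enough to show for each non-archimedean
$w$ that
\[
|s-u|_w^2\,H_w(X+Y)H_w(X-Y)=H_w(X)^2H_w(Y)^2.
\]
By (\ref{add}) and Gauss's lemma, the left side is the largest absolute
value of a coefficient of $G$. These coefficients have degree at most
two in each of $s$ and $u$, so the right side is an upper bound. The
constant term attains it if both points lie in $E_w$, and the leading
coefficient attains it if exactly one does.

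If neither does, then $w$ is not bad and we need a coefficient that is
a unit. Either $s-u$ is a unit, or the last two coefficients reduce to
$-4f(s)$ and $f'(s)^2-8sf(s)$. These cannot both vanish, as the residue
characteristic is odd and the reduction of $f$ has no repeated root.
\end{proof}

Two consequences of compactness will be used.

\smallskip
(A) {\it Given $P\in E(M)$ and finitely many valuations $w$,
archimedean or not, there are integers $m\to\infty$ along which
$mP\to O$ in every $E(M_w)$.} Indeed the multiples of $P$ have a
convergent subsequence in the compact group $\prod E(M_w)$, and one
subtracts terms of it which are far apart.

\smallskip
(B) {\it If a power series over $\mathbb Q_2$ has coefficients tending
to zero and infinitely many zeros in $\mathbb Z_2$, then it vanishes on
$\mathbb Z_2$.} This is the qualitative form of Strassmann's theorem.
To see it, expand about a limit point of the zeros. The new series
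still converges on $\mathbb Z_2$, and a lowest non-zero term would
prevent zeros from accumulating at that point.

\begin{proposition}\label{integral}
Let $T,P\in E(M)$, with $P$ non-torsion. Then $T+nP$ is integral for
only finitely many $n\ge1$.
\end{proposition}

\begin{proof}
By (A), there is a multiple $Y=mP$, with $m\ge1$, such that $u=x(Y)$
satisfies $|16u|_w>1$ for all bad $w$. Treat each residue class modulo
$m$ separately, starting from its first integral point if it has one.
It is then enough to show that, for integral $X_0$, the point
$X_n=X_0+nY$ is integral for only finitely many $n\ge0$.

For $w\mid 2$, the group $E_w$ contains $Y$ but not $X_0$, so it
contains no $X_n$ with $n\in\mathbb Z$. Hence $x_n=x(X_n)$ is defined,
is integral at each $w\mid2$, and differs from $u$. Also $D_n=D(X_n)$
is odd. Put $t=1/u$, and write $\Delta c_n=c_{n+1}-c_n$ for any
sequence $(c_n)$.

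\smallskip
{\it Step 1: the differences of $x_n$.} Embed $M$ in $\mathbb C_2$, the
completed algebraic closure of $\mathbb Q_2$, where $|2|=1/2$. Whichever
embedding is chosen, $|x_n|\le1$ and $|t|<1/16$. Let $\mathcal C_k$ be
the set of sequences $(c_n)_{n\in\mathbb Z}$ in $\mathbb C_2$ with
\[
|\Delta^jc_n|\le4^{-j}\quad\text{for all $n$ and all $0\le j\le k$.}
\]
This set contains the constants of absolute value at most $1$ and is
closed under uniform limits. It is a ring, by the Leibniz rule
\[
\Delta^j(c_nc'_n)=\sum_{i=0}^j\binom ji
(\Delta^ic_n)(\Delta^{j-i}c'_{n+i}).
\]
So if $\mathcal C_k$ contains $(x_n)$, it also contains the sequences
\[
\frac1{1-tx_n}=\sum_{i\ge0}t^ix_n^i\qquad\text{and}\qquad
\log(1-tx_n)=-\sum_{i\ge1}\frac{t^i}{i}\,x_n^i.
\]

We claim that $(x_n)$ lies in every $\mathcal C_k$. With $s=x_n$, the
roots of $G$ are $x_{n+1}$ and $x_{n-1}$. Now $t^2G(Z)-(Z-s)^2$ is $t$
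times a polynomial over $\mathbb Z$ in $a,b,s,t,Z$. Substituting
$Z=x_{n+1}$ gives $|\Delta x_n|^2\le|t|$, which settles $k=1$. The sum
of the roots gives
\[
\Delta^2x_{n-1}=2t\,\frac{3x_n^2+a+t(2b+ax_n-x_n^3)}{(1-tx_n)^2}.
\]
If $(x_n)$ lies in $\mathcal C_k$ then so does the fraction. Applying
$\Delta^{k-1}$ yields $|\Delta^{k+1}x_n|\le|t|\,4^{1-k}\le4^{-k-1}$ for
all $n$, and the claim follows by induction.

\smallskip
{\it Step 2: the denominators.} Lemma \ref{par} gives
\[
\frac{D_{n+1}D_{n-1}}{D_n^2}
=\kappa\prod_{\tau}\bigl(1-\tau(tx_n)\bigr)^2,
\]
where $\kappa=D(Y)^2N(u)^2$ and $\tau$ runs over the embeddings of $M$
in $\mathbb C_2$. The $D_n$ and the factors of the product lie in the
multiplicative group $|z-1|<1$, hence so does $\kappa$. The $2$-adic
logarithm is a homomorphism on this group. Thus $\lambda_n=\log D_n$
satisfies
\[
\Delta^2\lambda_{n-1}
=\log\kappa+2\sum_\tau\log\bigl(1-\tau(tx_n)\bigr),
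\]
and Step 1 shows that $|\Delta^k\lambda_0|\le4^{2-k}$ for $k\ge3$.
Consider Newton's interpolation series
\[
\Lambda(z)=\sum_{k\ge0}\frac{\Delta^k\lambda_0}{k!}\,
z(z-1)\cdots(z-k+1),
\]
for which $\Lambda(n)=\lambda_n$ when $n\ge0$. Since $|k!|\ge2^{-k}$,
the coefficients of the $k$th summand have absolute value at most
$2^{4-k}$ for $k\ge3$. So $\Lambda$ is a power series over
$\mathbb Q_2$ whose coefficients tend to zero.

\smallskip
{\it Step 3: the zeros.} Suppose $D_n=1$ for infinitely many $n\ge0$.
Then (B) gives $\log D_n=0$ for all $n\ge0$. The only zeros of the
logarithm on $\mathbb Z_2^\times$ are $\pm1$, so all these $X_n$ are
integral. Apply (A) to $Y$ and the archimedean valuations. For
infinitely many $n\ge0$, every complex conjugate of the algebraic
integer $x_n-x_0$ has modulus less than $1$, and so $x_n=x_0$. Thus
$X_n=\pm X_0$ infinitely often, which is impossible because $Y$ is
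non-torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\deg\sigma$. Complete the square in (\ref{weier}) and take
$c^2(x+r)$ as the new $x$-coordinate, where $r=(a_1^2+4a_2)/12$,
scaling $y$ by $c^3$. For a suitable positive integer $c$, the equation
takes the form (\ref{short}) with $a$, $b$ and $c^2r$ algebraic
integers, and the non-zero points of $E[d]$ become integral. This
change can only shrink the sets $S_K(nQ)$, so we may assume it has been
made.

Let $\hat\sigma:E\to F$ be the dual isogeny, which has degree $d$ and
is defined over $L$. Choose $P$ with $\hat\sigma(P)=R$, so that $dP=Q$.
Let $M/K$ be a finite Galois extension over which $P$ and the points of
$E[d]$ are defined. Then $\Gal(M/K)$ permutes the $d^2$ points of
\[
\Phi_n=\{X:dX=nQ\}=E[d]+nP.
\]

By Proposition \ref{integral}, no point of $\Phi_n$ is integral once
$n$ is large. For each $X\in\Phi_n$ we may then choose $w$ with
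$X\in E_w$. The group $E_w$ also contains $dX=nQ$, so $w$ lies over a
valuation $v(X)\in S_K(nQ)$. Suppose $v(X)=v(X')$, and let $w'$ be the
valuation chosen for $X'$. Some $g\in\Gal(M/K)$ carries $w$ to $w'$,
and then
\[
gX-X'\in E_{w'}\cap E[d]=\{O\}.
\]
Points in different orbits therefore give different valuations. Hence,
for all large $n$,
\begin{equation}\label{orbits}
|S_K(nQ)|\ge\text{the number of Galois orbits in }\Phi_n.
\end{equation}

The conjugates of $P$ over $L$ lie in $\hat\sigma^{-1}(R)$, which has
$d$ elements. So $P$, and with it $nP$, has at most $d\,[L:K]<d^2$
conjugates over $K$. It follows that $\Phi_n$ contains at least two
orbits.
\end{proof}

\section{Multiply magnified points}\label{multi}

The proof of (\ref{orbits}) used nothing about $P$ except that $dP=Q$,
so that inequality holds for every positive integer $d$. To treat a
chain of magnifications, it remains to find enough orbits.

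\begin{proof}[Proof of Theorem \ref{length}]
Put $d_i=\deg\sigma_i$ and $d=d_1\cdots d_l$, and define
\[
\pi_i=[d_{i+1}\cdots d_l]\circ\hat\sigma_i\circ\dots\circ\hat\sigma_1
:E\to E_i.
\]
Then $\pi_0=[d]$, and for $i\ge1$ the map $\pi_i$ is defined over
$K_{i-1}$ and satisfies $\sigma_i\pi_i=\pi_{i-1}$. Choose $P_l$ with
$\pi_lP_l=Q_l$. For $0\le i<l$, choose $P_i$ so that $\pi_{i+1}P_i$
lies in $\sigma_{i+1}^{-1}(Q_i)$ but is not conjugate to $Q_{i+1}$ over
$K_i$. This is possible since $[K_{i+1}:K_i]<d_{i+1}$. We have
$\pi_jP_i=Q_j$ for $j\le i$, and in particular $P_i\in\Phi_1$.

Suppose $gP_i=P_k$ with $i<k$ and $g\in\Gal(\overline K/K)$. Applying
$\pi_1,\dots,\pi_i$ in turn shows that $g$ fixes $K_1,\dots,K_i$
pointwise. Applying $\pi_{i+1}$ then gives $g(\pi_{i+1}P_i)=Q_{i+1}$,
contrary to the choice of $P_i$. So $\Phi_1$ has at least $l+1$ orbits.

If $g\in\Gal(M/K)$ fixes some $X\in\Phi_1$, then $X+T\mapsto nX+T$, for
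$T\in E[d]$, is a bijection $\Phi_1\to\Phi_n$ commuting with $g$. Thus
every $g$ has at least as many fixed points in $\Phi_n$ as in $\Phi_1$.
The number of orbits is the average number of fixed points, so $\Phi_n$
also has at least $l+1$ orbits. Now use (\ref{orbits}).
\end{proof}

\begin{example}
The point $Q=(3,2)$ on $y^2=x^3-x^2-4x-2$ is taken from \cite{EK}. The
$x$-coordinates of its four halves are the roots of
\[
(x^2-4x-4)(x^2-8x-8).
\]
The half $Q_1$ with $x(Q_1)=2+2\sqrt2$ is defined over
$\mathbb Q(\sqrt2)$, and its own halves correspond to the roots of
\[
\bigl(x^2-2\sqrt2\,(x+1)\bigr)\bigl(x^2-(8+6\sqrt2)(x+1)\bigr).
\]
Each halving needs at most a quadratic extension, while doubling has
degree $4$. So $Q$ is $2$-magnified, and all but finitely many $B_n$
have at least three distinct prime factors.
\end{example}

\end{document}
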